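# Single-pass singlet-absorption magnetometry with nitrogen-vacancy centers beyond the continuous-wave limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin of the nitrogen-vacancy (NV⁻) center in diamond can be read through the absorption of its singlet transition at 1042 nm. A single-pass, room-temperature magnetometer of this kind has reached 18 pT/√Hz, and much lower values have been projected for cavities from photon shot noise alone. Here we show theoretically that the random passage of the centers through the singlet sets a floor that no cavity removes. In a standard model of the optical cycle, we derive two lower bounds on the noise at a given absorbed pump power, both valid for arbitrary microwave waveforms. One applies to continuous-wave (CW) readout and the other to any timing of pump and probe. We then construct a stroboscopic, cavity-free scheme that beats the CW bound by a factor of up to 1.56 and comes within a factor of 1.44 of the general bound. Its polarimetric readout cancels pump noise and background absorption by symmetry. For 200 mW of absorbed pump light and a 700 kHz linewidth, the CW bound is 0.55 pT/√Hz and the scheme approaches 0.35 pT/√Hz. All new values are calculated, and no measurement is reported.

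## I. Introduction

Ensembles of NV⁻ centers are among the most sensitive solid-state magnetometers that work under ambient conditions [1–3]. Green light excites the triplet ground state $^3A_2$ to $^3E$. From there a center either decays directly or undergoes intersystem crossing (ISC) and spends about 200 ns in the singlet $^1E$. Because ISC favors $m_s=\pm1$, pumping polarizes the spin, and the $^1E$ population records the effect of a microwave (MW) drive. This is the basis of optically detected magnetic resonance (ODMR) in infrared (IR) absorption.

Acosta et al. introduced the method at cryogenic temperature [4], and cavities brought it to room temperature [5–7]. Tayefeh Younesi et al. then measured a magnetically insensitive noise floor of 18 pT/√Hz without a cavity, with a shot-noise level of 5 pT/√Hz [8]. They also found a parasitic absorber with a zero-phonon line at 1358 nm.

Lower values have since been projected. They include sub-picotesla estimates for microcavities [9], less than 400 fT/√Hz for a laser-threshold sensor of Schall et al. (as quoted in [10]), and 22 fT/√Hz for intracavity laser absorption [10]. Sorensen et al. showed that IR ionization from $^3E$ limits the usable CW probe intensity, and estimated that pulsing could help [11].

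These projections are based on the shot noise of the probe. The noise of the centers is usually represented by the spin-projection formula. Acosta et al. suggested that only the change in singlet population should enter that formula [4], and earlier estimated the pump power needed to cycle a dense ensemble [12]. We know of no bound that includes the randomness of the optical cycle and holds for all MW sequences.

In this paper we derive such bounds and give a single-pass scheme that goes below the CW one. The advance is theoretical: it does not replace the measured value of Ref. [8] with a better measurement. Derivations are in the Supplemental Material (SM).

## II. Theoretical methods

The centers are independent and start unpolarized. Between optical excitations, the ground-state density matrix obeys

$$\dot\rho=-i[H(t)+\delta S_z,\rho]-\mathcal D\rho .\tag{1}$$

Here $\delta=\gamma B\cos\vartheta$ is the Zeeman shift to be measured, with $\gamma=1.761\times10^{11}\ \mathrm{s^{-1}T^{-1}}$. The Hamiltonian $H(t)$ is arbitrary and independent of $\delta$. The Lindblad dephasing term $\mathcal D$ damps $\rho_{mm'}$ at a rate $\Gamma_{mm'}\ge|m-m'|\Gamma$, where $\Gamma_{0,\pm1}=\Gamma=1/T_2^*$. This condition holds when dephasing is magnetic.

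The pump is a train of short pulses, and CW pumping is the limit of weak, dense pulses. In pulse $k$ a center absorbs one photon with probability $x_k\le1$, which projects its spin onto some $m$. It then enters the singlet with probability $p_0$ (for $m=0$) or $p_{\pm1}=p_1$, and otherwise keeps its spin. It leaves the singlet into $m=0$ with probability $q_0=q$, and into $m=\pm1$ with probabilities $q_{\pm1}=(1-q)/2$. The dwell time is independent and exponential, with mean $\tau_S$. We use rounded values from Ref. [13]:

$$p_0=0.14,\qquad p_1=0.55,\qquad q=0.54,\qquad \tau_S=180\ \mathrm{ns}.$$

We neglect the $^3E$ lifetime and treat the optical cycle as instantaneous in the spin dynamics. The latter is exact if neither pump nor MW acts while the singlet is occupied. SM S3 shows that it also leaves the CW bound intact for a constant drive at any $\tau_S$.

Let $n_m$ be the populations just before a pulse, and put $z=n_0-1/3$ and $\Delta p=p_1-p_0$. A pulse maps

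$$z\to z+y\,(z_*-z),\qquad y=\kappa x,\tag{2}$$

where $\kappa=p_0(1-q)+p_1q=0.3614$ and $z_*=p_1q/\kappa-1/3=0.4885$. The ISC yield per absorbed photon is $\bar p=p_s-\Delta p\,z$. It equals $p_s=0.4133$ for a saturated spin and $p_*=0.2131$ for a fully pumped one. We write $a=p_s-p_*=\Delta p\,z_*=0.2003$.

The output $X$ is any linear functional of the singlet occupations of the centers, plus independent detection noise. This covers single-pass, cavity and laser-threshold detection in the small-signal regime, with any probe timing and any linear filter. A singlet passage that begins at pulse $k$ contributes a random amount to $X$, with mean $w_k$ and variance $s_k^2$.

For a measurement of duration $t$, the field uncertainty is $\delta B=\sqrt{\mathrm{Var}\,X}/|\partial_B\langle X\rangle|$. We quote the one-sided spectral density

$$\eta=\delta B\sqrt{2t}=K\,\frac{\sqrt2\,\Gamma}{\bar\gamma\sqrt R}.\tag{3}$$

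Here $R$ is the rate at which NV⁻ centers absorb pump photons, and $\bar\gamma^2$ is the absorption-weighted mean of $\gamma^2\cos^2\vartheta$. The dimensionless number $K$ compares schemes at equal linewidth, absorbed power and field projection. Smaller $K$ is better.

## III. Results and discussions

### A. Bounds for arbitrary microwave control

A spin responds to $\delta$ only while it carries coherence. Coherence loses purity through dephasing, and each pump photon restores only a limited amount. Let $u_k=\partial_\delta n_0$ before pulse $k$, and suppose all $x_k\le\hat x$. For every $H(t)$, this balance gives (SM S1)

$$\sum_kx_ku_k^2\le\left[\frac{z_*}{2(2-\kappa\hat x)\Gamma}\right]^2\sum_kx_k .\tag{4}$$

For weak pulses, the rms slope is therefore at most $z_*/4\Gamma$. CW ODMR at the optimum of Dréau et al. [14] has exactly this slope, so Ramsey and optimal-control sequences cannot improve on it per photon. Their known advantage [2] applies when the number of centers is the limited resource.

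The random branching into and out of the singlet gives, for each center (SM S2),

$$\mathrm{Var}\,X\ge\sum_kx_k\left(c\,w_k^2+\bar p_k s_k^2\right),\qquad c=0.1298 .\tag{5}$$

Combining Eqs. (4) and (5), every scheme in the model obeys

$$K\ge\frac{2(2-\kappa)\sqrt c}{a}>5.89 .\tag{6}$$

A continuous probe also registers the random dwell time, so that $s_k^2=w_k^2$. For continuous pump and probe, any MW waveform and a time-averaged output, we find (SM S3)

$$K_{\rm CW}\ge\frac{2}{\sqrt{c+p_s}-\sqrt{c+p_*}}>13.2 .\tag{7}$$

Lock-in detection that is slow compared with the spin relaxation is a succession of such measurements. Equation (7) assumes noiseless detection, so greater finesse, more probe power or squeezed light cannot evade it.

It also restricts the projections above. For a 700 kHz intrinsic linewidth, perfect alignment ($\bar\gamma=\gamma$) and the more lenient convention $\delta B\sqrt t$, reaching 22 fT/√Hz in CW operation requires more than 20 W of absorbed green light. The required power scales as $\Gamma^2$.

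### B. A stroboscopic scheme

Each period $T$ of our scheme has three steps:

1. A weak MW drive acts on both transitions, detuned outward by $\Gamma$. As in Ref. [8], each hyperfine line has its own tone. The drive reduces $z$ by the factor $E=e^{-\theta}$, and its power is set so that $E=1-y$.
2. One short pump pulse excites a fraction $x$ of the centers.
3. A short IR pulse probes the singlet while a fraction $f$ of the shelved centers is still there. The MW drive resumes once the singlet has emptied.

There is no separate initialization, so every absorbed photon serves both to read the spin and to repolarize it. In the weak-drive limit $\Gamma T\gg1$, the steady state has $z=z_*E/(1+E)$, and the slope of the ISC yield is (SM S4)

$$G\equiv\Gamma\,|\partial_\delta\bar p|=\frac{a}{2(2-y)}\,\frac{\theta}{\sinh\theta}.\tag{8}$$

For all $x\le1$, this is at least 96.7% of the maximum allowed by Eq. (4).

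A center is found in the singlet with probability $\phi=xf\bar p$. Its zero-frequency variance per pulse is

$$V=\phi\left[1-\phi+2xf\Delta p\,\frac{z-E\,(q-1/3)}{1-E^2}\right].\tag{9}$$

This expression includes projection noise, branching noise and all correlations between pulses.

### C. Polarimetric readout

Pulsed lasers are noisy, and technical noise already limited Ref. [8]. We remove it with a crystal symmetry, using this geometry:

- The bias field and the pump polarization lie along [100], and the MW field lies along [010].
- The probe travels along [001] and is polarized along [100].
- A polarimeter compares the transmitted [110] and $[1\bar10]$ components.

Call the orientations $[111]$ and $[\bar1\bar11]$ class I, and $[1\bar1\bar1]$ and $[\bar11\bar1]$ class II. A small field $B$ along [010] shifts the two classes by $\delta=\pm\gamma B/\sqrt3$. The same MW tones then fill the singlet more in one class and less in the other. All four orientations contribute, with $\bar\gamma=\gamma/\sqrt3$.

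The singlet dipoles are perpendicular to the NV axis [15], so the crystal becomes dichroic. The normalized polarimeter output is (SM S5)

$$\tanh\!\left[\frac{\sigma\,(N_{\rm I}-N_{\rm II})}{2A}\right].\tag{10}$$

Here $N_{\rm I}$ and $N_{\rm II}$ count the shelved centers, $\sigma$ is the orientation-averaged cross section, and $A$ is the beam area.

At $B=0$, a rotation by $\pi$ about [100] exchanges the two classes and the two detectors. The mean output therefore vanishes for any pump energy, probe energy, MW amplitude, temperature and bias strength. Parasitic absorbers whose orientations are equally populated also cancel, even if the pump bleaches them. This would include the 1358 nm defect unless it is preferentially aligned.

Polarization has been used before to distinguish NV orientations [16,17], and spatially separate channels have been subtracted to reject laser noise [4]. Here the two channels occupy the same volume and their magnetic signals add.

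For $N$ uniformly excited centers, a uniform probe and a mean detected probe flux $\Phi$, the total noise is

$$K^2=\frac1{f^2G^2}\left(\frac Vx+\frac{4R}{x^2d^2\,\Phi}\right),\qquad d=\frac{\sigma N}{A}.\tag{11}$$

The second term is the probe shot noise, and $d$ is the optical depth the crystal would have with every center shelved.

For $x=f=1$, we have $G=0.05911$ and $V=0.2500$. Hence $K\to8.46$ as $d^2\Phi/R$ grows. **This is 1.56 times below the CW bound (7) and within a factor of 1.44 of the general bound (6), with no cavity.** Conventional CW ODMR with a noiseless probe has $K=16.0$ (SM S4).

The gain has two sources. A snapshot of the singlet is insensitive to the dwell time. In addition, exciting each center at most once per pulse is more regular than Poissonian CW excitation. Short pump pulses are also known to improve the spin polarization [18].

A less demanding setting is $x=1/2$ with a 40 ns probe delay, so that $f=0.8$. Then $fG=0.04374$ and $V/x=0.2382$, and the scheme beats Eq. (7) whenever $d^2\Phi/R\ge168$. At this delay less than 5% of the excited centers remain in $^3E$, which should reduce the IR ionization found in Ref. [11].

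### D. Calculated sensitivities

We take 200 mW of absorbed 532 nm light, so that $R=5.36\times10^{17}\ \mathrm{s^{-1}}$. We treat the full 700 kHz linewidth of Ref. [8] as intrinsic, so that $\Gamma=2.2\times10^6\ \mathrm{s^{-1}}$. With $\bar\gamma=\gamma/\sqrt3$, Eq. (3) becomes $\eta=K\times41.8$ fT/√Hz.

The cross section is the least certain input. Reference [5] gives $2\times10^{-18}\ \mathrm{cm^2}$, whereas the resonance slope in Ref. [8] implies at least $1.1\times10^{-17}\ \mathrm{cm^2}$ in our model (SM S6). For the 2.6 mm crystal of Ref. [8] and an assumed 3 ppm of NV⁻, these give $d=0.28$ and $d=1.5$. Table I shows both cases. The value $d=6$ corresponds to the larger cross section and a 10 mm crystal.

**Table I.** Model values at equal $R$, $\Gamma$ and $\bar\gamma$. Probe powers are mean detected powers.

| Scheme | $d$ | Probe | $K$ | $\eta$ (pT/√Hz) |
|---|---|---|---|---|
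| Conventional CW ODMR | any | noiseless | 16.0 | 0.67 |
| CW bound, Eq. (7) | any | noiseless | 13.2 | 0.55 |
| Stroboscopic, $x=0.5$, $f=0.8$ | 0.28 | 1 W | 105 | 4.4 |
| Stroboscopic, $x=0.5$, $f=0.8$ | 1.5 | 0.1 W | 62.6 | 2.6 |
| Stroboscopic, $x=0.5$, $f=0.8$ | 1.5 | 1 W | 22.4 | 0.94 |
| Stroboscopic, $x=0.5$, $f=0.8$ | 6 | 1 W | 12.2 | 0.51 |
| Stroboscopic, $x=f=1$ | any | noiseless | 8.46 | 0.35 |
| General bound, Eq. (6) | any | noiseless | 5.89 | 0.25 |

As an example, a side-pumped channel of $0.5\ \mathrm{mm}\times60\ \mu\mathrm m\times2.6\ \mathrm{mm}$ holds $N=4.1\times10^{13}$ centers. With $x=1/2$, the period is $T=Nx/R\approx39\ \mu$s, so that $\Gamma T\approx85$. The absorbed pump energy is 8 µJ per pulse and the Rabi frequency is 20 kHz. The bandwidth is $\theta/\pi T\approx1.6$ kHz.

### E. Range of validity

Table I omits charge conversion, $T_1$ relaxation, hyperfine cross-talk, probe saturation and nonuniform pumping. These effects could erase the 8% margin of the $d=6$ row over the CW bound. Ionization by the pump is a particular concern as $x\to1$.

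Strain and birefringence will spoil the exact null. A fractional imbalance $\epsilon_b$ between the classes admits fractional pump noise $\zeta$. In the example above, this stays below the noise of the centers only if roughly $\epsilon_b\zeta<\sqrt{V/N}/\phi\approx4\times10^{-7}$. Operation in a field-nulling loop would be needed.

The bounds assume homogeneous dephasing and linear singlet readout. They do not cover static inhomogeneous broadening, nuclear-spin memories, entanglement, measurement feedback on the spins or flux concentrators. They also exclude readout that resolves the $^3E$ lifetime, and time-dependent sequences that act while many centers are shelved.

Finally, a suitably polarized weak pump can raise $\bar\gamma$ in a four-orientation crystal to $\gamma/\sqrt2$ (SM S5). This would lower the CW entry to 0.45 pT/√Hz, which is still above the ideal stroboscopic value.

## IV. Conclusion

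We derived lower bounds on the noise of singlet-absorption magnetometers that hold for any MW waveform and any cavity enhancement. Within the model, a single-pass stroboscopic scheme surpasses the ideal limit of CW operation at the same linewidth, absorbed pump power and field projection. Its slope per photon is within 3.3% of the optimum, and its ideal noise is within a factor of 1.44 of the general bound.

For the crystal and pump power of Ref. [8], the model gives 0.9 to 4.4 pT/√Hz with 1 W of detected probe light, depending on the cross section. The limiting value is 0.35 pT/√Hz. Experimental tests should begin with the cross section, the charge stability under nanosecond pumping and the depth of the polarimetric null.

## Supplemental Material

### S1. Proof of the slope bound

Let $v=\partial_\delta\rho$, and use the Hilbert–Schmidt norm to define

$$U=\|v\|^2+\frac{\|\rho-\mathbb 1/3\|^2}{4\Gamma^2}.$$

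Initially $U=0$. Norm arguments of this general kind appear in relaxation-optimized NMR control [19] and in metrology with restricted controls [20]. The new ingredient here is the accounting of the pump.

Between pulses,

$$\dot v=-i[H+\delta S_z,v]-i[S_z,\rho]-\mathcal Dv .$$

Hamiltonian evolution preserves both norms. Writing $j=|m-m'|$ and using $\Gamma_{mm'}\ge j\Gamma$,

$$\dot U\le\sum_{m\ne m'}j\left(-2\Gamma|v_{mm'}|^2+2|v_{mm'}||\rho_{mm'}|-\frac{|\rho_{mm'}|^2}{2\Gamma}\right)=-2\Gamma\sum_{m\neq m'}j\left(|v_{mm'}|-\frac{|\rho_{mm'}|}{2\Gamma}\right)^2\le0 .$$

For the pulses, use the decomposition

$$\|\rho-\mathbb 1/3\|^2=\tfrac32z^2+\tfrac12(n_{+1}-n_{-1})^2+\sum_{m\ne m'}|\rho_{mm'}|^2,$$

and the corresponding one for $v$. A pulse multiplies $n_{+1}-n_{-1}$ by $1-xp_1$ and the coherences by $1-x$, and acts in the same way on their derivatives. These terms cannot grow. It also maps $u\to(1-y)u$ and $z\to z'=z+y(z_*-z)$.

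Summing over pulses and using $U\ge0$ gives

$$\sum_ky_k(2-y_k)\,u_k^2\le\frac1{4\Gamma^2}\sum_k\left(z_k'^2-z_k^2\right).\tag{S1}$$

The quadratic

$$z'^2-z^2=-y(2-y)z^2+2y(1-y)zz_*+y^2z_*^2$$

has the maximum $yz_*^2/(2-y)$. Inserting this into Eq. (S1) and using $y_k=\kappa x_k\le\kappa\hat x$ proves Eq. (4).

### S2. Proof of the noise bound

**Reachable populations.** Put $n_*=z_*+1/3=0.8218$ and $\varepsilon=(1-n_*)/2=0.0891$. We claim that $\rho\succeq\varepsilon\mathbb 1$ at all times.

This is true initially. Equation (1) preserves it, because that evolution is positive and unital. The condition also implies $n_0\le n_*$, and hence $\bar p\ge p_*$. After an absorption the state is diagonal, with

$$n_0'=(1-\kappa)n_0+\kappa n_*\ge\varepsilon,\qquad n_{\pm1}'=(1-p_1)n_{\pm1}+\bar p\,q_{\pm1}\ge\varepsilon .$$

The last step uses the fixed-point relation $p_*q_{\pm1}=p_1\varepsilon$. A pulse mixes this state with $\rho$, which proves the claim. The populations therefore lie in the triangle whose vertices are the permutations of $(n_*,\varepsilon,\varepsilon)$.

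**Variance.** Reveal the history of a center pulse by pulse, in two steps. First reveal whether it absorbed, and from which $m$. Then reveal whether it crossed, its exit spin and its contribution to $X$.

The conditional expectations of $X$ form a martingale, so $\mathrm{Var}\,X$ is the sum of the variances of the increments. We keep only the increments from the second step.

Let $F_m$ be the expected later contribution of a center left in state $m$ after pulse $k$. It does not depend on the earlier history. Put $e_m=F_m-\sum_{m'}q_{m'}F_{m'}$, so that $\sum_mq_me_m=0$.

Absorption from $m$ has probability $x_kn_m$. Given this event, the law of total variance gives the second increment the variance

$$p_m(1-p_m)(w_k-e_m)^2+p_m\sum_{m'}q_{m'}e_{m'}^2+p_ms_k^2 .$$

Pulse $k$ thus contributes at least $x_k\,[\,Q(n)w_k^2+\bar p_ks_k^2\,]$, where

$$Q(n)=\min_{\sum q_me_m=0}\ \sum_m\left[\alpha_m(1-e_m)^2+\beta_me_m^2\right],\qquad \alpha_m=n_mp_m(1-p_m),\quad\beta_m=\bar p\,q_m .$$

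As a minimum of functions linear in $n$, $Q$ is concave. Its minimum over the triangle is therefore at a vertex.

For any $\lambda$, the constraint gives $\sum\beta_me_m^2=\sum\beta_m(e_m+\lambda)^2-\bar p\lambda^2$. Minimizing each term without the constraint yields

$$Q\ge h(1+\lambda)^2-\bar p\lambda^2,\qquad h=\sum_m\frac{\alpha_m\beta_m}{\alpha_m+\beta_m}.$$

The choice $\lambda=h/(\bar p-h)$ gives $Q\ge h\bar p/(\bar p-h)$. At the vertices:

| Vertex | $\bar p$ | $h$ | $h\bar p/(\bar p-h)$ |
|---|---|---|---|
| $n_0=n_*$ | 0.21306 | 0.08361 | 0.1376 |
| $n_{+1}=n_*$ or $n_{-1}=n_*$ | 0.51347 | 0.10363 | 0.12983 |

This proves Eq. (5).

### S3. Sensitivity bounds

For one center, $\partial_\delta\langle X\rangle=-\Delta p\sum_kx_kw_ku_k$. The Cauchy–Schwarz inequality with Eqs. (4) and (5) gives

$$\frac{(\partial_\delta\langle X\rangle)^2}{\mathrm{Var}\,X}\le\frac{\Delta p^2}{c}\sum_kx_ku_k^2\le\frac{a^2}{4c\,(2-\kappa\hat x)^2\,\Gamma^2}\sum_kx_k .$$

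For independent centers, a second use of Cauchy–Schwarz bounds the ratio of the ensemble by the sum of the individual ratios. Converting $\delta$ to $B$ turns the sum of all $x_k$ into $\bar\gamma^2Rt$. Detection noise only increases the variance. Taking $\hat x=1$ proves Eq. (6).

In CW operation, $y_k\to0$, $w_k=w$ and $s_k^2=w^2$. Denote $x$-weighted time averages by $\langle\cdot\rangle_x$. Equation (S1) and the concavity of $z(z_*-z)$ give

$$\langle u\rangle_x^2\le\langle u^2\rangle_x\le\frac{\langle z\rangle_x\,(z_*-\langle z\rangle_x)}{4\Gamma^2}.$$

Put $P=c+\langle\bar p\rangle_x$, $P_s=c+p_s$ and $P_*=c+p_*$. By Eq. (5), the squared slope divided by the variance, per absorbed photon, is at most

$$\frac{(P_s-P)(P-P_*)}{4\Gamma^2P}=\frac{P_s+P_*-P-P_sP_*/P}{4\Gamma^2}\le\frac{(\sqrt{P_s}-\sqrt{P_*})^2}{4\Gamma^2}.$$

This proves Eq. (7).

If the demodulation weights are arbitrary but slow on the scale of $\tau_S$, the first argument applies with $\hat x\to0$ and $c$ replaced by $c+p_*$. It gives $K\ge4\sqrt{c+p_*}/a>11.6$, which still exceeds 8.46.

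For a constant drive, the time spent in the singlet does not alter Eq. (7). Let the interval from a singlet exit to the next entry have mean $\mu$ and variance $\Sigma^2$. The shelved fraction is $r=\tau_S/(\tau_S+\mu)$. By renewal–reward theory, the accumulated singlet time has, per cycle, the variance

$$(1-r)^2\tau_S^2+r^2\Sigma^2=r^2(\mu^2+\Sigma^2)$$

and the slope $-r\,\partial_\delta\mu$. The resulting ratio $(\partial_\delta\mu)^2/(\mu^2+\Sigma^2)$ is independent of $\tau_S$, and so is the number of photons absorbed per cycle.

### S4. The stroboscopic steady state

For $\Gamma T\to\infty$ at fixed $\theta$, the coherences in Eq. (1) can be eliminated adiabatically, with relative corrections of order $1/\Gamma T$. With Rabi frequency $\Omega$, both transitions are driven at the rate

$$W=\frac{\Omega^2\,\Gamma/2}{\Gamma^2+(\Gamma-\delta)^2}.$$

Then $\dot z=-3Wz$, so $\theta=3Wt_{\rm MW}$ for a drive of duration $t_{\rm MW}$. At $\delta=0$ we have $\partial_\delta\theta=\theta/\Gamma$.

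The fixed point of $z\to E[(1-y)z+yz_*]$ and its derivative are

$$z=\frac{yEz_*}{1-(1-y)E},\qquad \partial_\theta z=-\frac{yEz_*}{[1-(1-y)E]^2}.$$

Setting $E=1-y$ and using $\sinh\theta=y(2-y)/[2(1-y)]$ gives Eq. (8). The factor $\theta/\sinh\theta$ is smallest at $x=1$, where $\theta=0.4485$ and the factor is 0.967.

Let $\xi_k\in\{0,1\}$ indicate that the center is shelved during probe pulse $k$. Given $\xi_0=1$, it returns with polarization $q-1/3$, and arrives at the next pump pulse with $E(q-1/3)$. Deviations from the fixed point then shrink by $(1-y)E=E^2$ per period. For $k\ge1$, therefore,

$$\mathrm{Cov}(\xi_0,\xi_k)=\phi\,xf\Delta p\,\big[z-E(q-1/3)\big]\,E^{2(k-1)} .$$

Adding $\phi(1-\phi)$ to twice the sum of these covariances gives Eq. (9).

For a probe pulse of finite length, $\xi_k\in[0,1]$ and $f$ is the survival probability averaged over the pulse. Then $\langle\xi_k^2\rangle\le\phi$, so Eq. (9) is an upper bound.

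Conventional CW ODMR is the limit $x\to0$ with $f=1$, together with the dwell-time term $\bar p$. In this limit $G=a/4$, $\bar p=0.3132$ and $V/x=1.0426\,\bar p$. Hence $K=\sqrt{V/x+\bar p}\,/G=16.0$.

### S5. The polarimeter

A shelved center with axis $\mathbf n$ has the cross section $\tfrac32\sigma[1-(\mathbf e\cdot\mathbf n)^2]$ for polarization $\mathbf e$. Every NV axis projects onto the (001) plane along [110] or $[1\bar10]$. These two polarizations therefore propagate independently, with optical depths

$$d_{[110]}=\frac{\sigma}{2A}(N_{\rm I}+3N_{\rm II}),\qquad d_{[1\bar10]}=\frac{\sigma}{2A}(3N_{\rm I}+N_{\rm II}).$$

They enter with equal power, which gives Eq. (10). Singlet birefringence changes only their phases and is not detected.

The rotation by $\pi$ about [100] leaves the bias and the pump polarization unchanged. It reverses the MW field, which in the rotating-wave approximation amounts to $|0\rangle\to-|0\rangle$. At $B=0$ the two classes thus obey the same population dynamics at every point of the crystal, for every realization of the common perturbations.

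With $\Phi T$ detected photons per pulse, shot noise gives the estimate of $N_{\rm I}-N_{\rm II}$ the variance $4A^2/(\sigma^2\Phi T)$. The centers add $NV$. The slope with respect to $B$ has the magnitude $NxfG\bar\gamma/\Gamma$. Using $RT=Nx$ in Eq. (3) gives Eq. (11).

For an unsaturated pump of polarization $\mathbf e$, the four orientations have the absorption weights $\tfrac38[1-(\mathbf e\cdot\mathbf n)^2]\le\tfrac38$. Since $\sum\cos^2\vartheta=4/3$ over the four axes, $\bar\gamma^2\le\gamma^2/2$.

### S6. Estimate of the cross section

Reference [8] reports a contrast of 1.6% and a full width of 700 kHz. We assume that these refer to the 200 mW pump power quoted for its ODMR spectrum. A Lorentzian with these values has a maximum slope of $4.7\times10^{-9}$ s with respect to angular frequency.

Reading the quoted spot sizes of 30 and 24 µm as $1/e^2$ diameters gives the Gaussian overlap area

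$$A_0=\tfrac\pi2\,(15^2+12^2)\ \mu\mathrm m^2=5.8\times10^{-6}\ \mathrm{cm^2}.$$

The two orientations addressed in that experiment absorb at most 3/4 of the pump, and have a probe cross section of at most $3\sigma/2$. By Eq. (4), the slope cannot exceed

$$\frac98\,\frac{\sigma}{A_0}\,\frac{R\,\tau_S\,a}{4\Gamma}.$$

This requires $\sigma\gtrsim1.1\times10^{-17}\ \mathrm{cm^2}$ for $\Gamma=2.2\times10^6\ \mathrm{s^{-1}}$.

The estimate constrains only $\sigma/\Gamma$, which is also the combination that enters the shot-noise part of $\eta$. We cannot explain its difference from Ref. [5], which is why Table I includes both values.
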